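\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{\mathbbl{\Delta}}
\newcommand{\oPrism}{\overline{\Prism}}
\DeclareMathOperator{\WCart}{WCart}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ga}{\mathbf{G}_a^\sharp}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cl}{\mathrm{cl}}

\newtheorem{theorem}{Theorem}[section]
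\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\begin{document}

\title{When the prismatization computes prismatic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for quasi-coherent complexes on the derived prismatization of a $p$-adic formal scheme $X$ to agree with prismatic crystals on $X$. It is strictly weaker than quasisyntomicity. If $X$ is noetherian, or is flat and finitely presented relative to an arbitrary bounded prism, it says exactly that $X$ is a local complete intersection. We prove the same characterization for the classical prismatization of excellent formal schemes and of flat formal models over perfectoid fields.
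\end{abstract}

\maketitle
\tableofcontents

This paper builds on the construction of the prismatization by Bhatt and Lurie \cite{BL}, and we use their notation. We abbreviate ``statement $x.y$ of \cite{BL}'' to BL.$x.y$. All formal schemes are assumed quasi-compact and separated.

\section{Introduction}

Let $X$ be a $p$-adic formal scheme, and let $\WCart_X$ be its derived prismatization. Each object of the prismatic site of $X$ maps to this stack, which gives a pullback functor
\[ \Theta_X:\cD_{qc}(\WCart_X) \to \lim_{(B,J) \in X_\Prism} \widehat{\cD}(B) \]
to the $\infty$-category of prismatic crystals. The main comparison theorem of \cite{BL} says that $\Theta_X$ is an equivalence when $X$ is $p$-quasisyntomic (BL.8.15), and it has a counterpart relative to a bounded prism $(A,I)$ (BL.6.5, BL.7.23). The aim of this paper is to find the exact range in which this comparison holds.

In \S\ref{s:criterion}, we treat an arbitrary derived formal scheme $X$, in the absolute and the relative case. We show that $\Theta_X$ is an equivalence if and only if it is fully faithful, if and only if the derived prismatic cohomology of a semiperfectoid quasisyntomic cover of $X$ is a bounded prism (Theorem~\ref{thm:criterion}). This holds for some schemes that are not quasisyntomic (Example~\ref{ex:nonqsyn}).

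In \S\ref{s:derived}, we find an obstruction that needs no finiteness hypothesis. If $\pi_2(L_{X/\Z} \otimes k) \neq 0$ at a single point of characteristic $p$, then the structure sheaf of $\WCart_X$ has homotopy in arbitrarily high degrees (Proposition~\ref{prop:unbounded}). We deduce the converse of the comparison theorem in two settings: for all noetherian $X$, and for all flat finitely presented $X$ over $\oA$, where $(A,I)$ is any bounded prism. In both, $\Theta_X$ is an equivalence if and only if it is faithful, if and only if the prismatization is classical, if and only if $X$ is a local complete intersection (Theorem~\ref{thm:derived}).

This obstruction disappears on passing to the classical stack $\WCart_X^{\cl}$. One could therefore still hope that the classical stack computes prismatic crystals beyond the lci case. We show that it never does if $X$ is excellent, or is flat and finitely presented over the ring of integers of a perfectoid field (Theorem~\ref{thm:classical}). The proof occupies \S\ref{s:torsion} and \S\ref{s:classical}. Near any point which is not lci, it produces an explicit nonzero function on a flat chart of $\WCart_X^{\cl}$ that vanishes on every prism.

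\begin{remark}
Both kinds of failure were known in examples in characteristic $p$. In BL.7.4 and BL.8.7, it is observed that the derived prismatization of $\F_p[x,y]/(x,y)^2$ is not classical. This rests on the derived Cartier isomorphism of \cite[\S 3]{Bh}, which gives unboundedness when a lift of Frobenius splits the conjugate filtration. For the same ring, Berthelot and Ogus found $p$-torsion in the divided power envelope \cite[Appendix, (A.2)]{BO}; see also \cite{BdJ}. Rings without such torsion are studied in \cite[\S 4]{Lau}. Our arguments use no lift of $X$ or of its Frobenius. The main difficulty in mixed characteristic is that the factorials in a divided power envelope are replaced by products of the distinct elements $\varphi^k(d)$, where $d$ generates the Hodge--Tate ideal, and each of these has to be controlled separately.
\end{remark}

\begin{warning}
Here $\WCart_X$ always denotes the stack on animated rings (BL.8.6), and $\WCart_X^{\cl}$ denotes its restriction to discrete rings (BL.3.1). Our results on the second are less general than those on the first. We do not know whether Theorem~\ref{thm:classical} holds for all noetherian formal schemes, or over all bounded prisms.
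\end{warning}

\section{A criterion for the comparison}
\label{s:criterion}

In this section, we characterize the derived formal schemes for which the comparison holds (Theorem~\ref{thm:criterion}). Here and in \S\ref{s:derived}, tensor products are derived, and $M/^Lp$ is the cone of $p$ on $M$. A complex is \emph{truncated} if $\pi_i$ vanishes for $i \gg 0$.

\begin{notation}
We handle two cases together. In the \emph{absolute case}, $X$ is a derived $p$-adic formal scheme, $\cW_X = \WCart_X$, and $\cP_X = X_\Prism$. In the \emph{relative case}, $(A,I)$ is a bounded prism, $X$ lies over $\oA$, $\cW_X = \WCart_{X/A}$, and $\cP_X = (X/A)_\Prism$. The objects of $\cP_X$ are bounded prisms, and we write
\[ \Theta_X:\cD_{qc}(\cW_X) \to \lim_{B \in \cP_X} \widehat{\cD}(B) \]
for the pullback functor. The functor $X \mapsto \cW_X$ preserves fibre products and takes $p$-quasisyntomic covers to surjections for the flat topology (BL.7.1, BL.7.5, BL.8.9, BL.8.11).
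\end{notation}

\begin{definition}[Charts]
A \emph{chart} of $X$ is a $p$-quasisyntomic map $\Spf(S) \to X$ such that $\pi_0(S)/p$ is semiperfect and $S$ is an algebra over $\oP = P/d$ for some perfect prism $(P,(d))$. We put $\Prism(S) = \Prism_{S/P}$ in the absolute case and $\Prism(S) = \Prism_{S/A}$ in the relative case.

If $X = \Spf(R)$, its \emph{standard chart} is the cover
\[ S = R \,\widehat{\otimes}_{\Z[x_r \mid r \in \pi_0(R)]}\, \oP, \qquad P = \Z_p[u^{1/p^\infty}, x_r^{1/p^\infty} \mid r \in \pi_0(R)]^\wedge_{(p,u)}, \quad d = u-p, \]
where $x_r$ maps to $r$ and all the variables have $\delta = 0$.
\end{definition}

For any chart, $\Prism(S)$ is connective and $\cW_S \simeq \Spf(\Prism(S))$ (BL.7.18, BL.8.7). Moreover, $\Prism(S)$ is an animated $\delta$-ring, and maps of prisms $\Prism(S) \to B$ to a bounded prism correspond to maps $S \to \overline{B}$, taken over the base in the relative case. This is the main theorem of \cite{Ho}, combined in the absolute case with \cite[Lemma 4.8]{BS}. The next lemma is standard.

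\begin{lemma}[Charts are flat]
\label{lem:flat}
For a chart $S$ of $X$, the map $\rho:\Spf(\Prism(S)) \to \cW_X$ is affine and flat. Its pullback to any $B \in \cP_X$ has the form $\Spf(B_S)$, where $B_S \in \cP_S$ is a bounded prism which is flat over $B$, and faithfully flat if $S$ covers $X$.
\end{lemma}
\begin{proof}
For the first claim, we may assume $X = \Spf(R)$ and pull back to the standard chart $S'$. We must then show that $\oPrism(S') \to \oPrism(S'')$ is $p$-completely flat, where $S'' = S \widehat{\otimes}_R S'$. Let $E$ be a discrete $\oPrism(S')$-module killed by $p$. Filter $E$ by placing it in degree $0$, and give both rings their conjugate filtrations. Then $E \otimes_{\oPrism(S')} \oPrism(S'')$ acquires an exhaustive $\mathbf{N}$-indexed filtration. By the Hodge--Tate comparison, its graded pieces are twists of $E \otimes_{S'} \wedge^i L_{S''/S'}[-i]$. These are discrete, since $S''$ is $p$-completely flat over $S'$ and $L_{S''/S'}[-1]$ is $p$-completely flat over $S''$.

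For the second claim, write $\Spf(T) = \Spf(S) \times_X \Spf(\overline{B})$. The pullback of $\rho$ is $\WCart_{T/B} = \Spf(B_S)$, where $B_S = \Prism_{T/B}$. The Hodge--Tate comparison gives the asserted flatness, so $B_S$ is a bounded prism by \cite[Lemma 3.7]{BS}.
\end{proof}

\begin{theorem}[The range of the comparison]
\label{thm:criterion}
In the absolute and in the relative case, the following are equivalent:
\begin{enumerate}
\item $\Theta_X$ is an equivalence.
\item $\Theta_X$ is fully faithful.
\item $\Prism(S)$ is a bounded prism for every chart $S$ of $X$.
\item Every affine open of $X$ is covered by a chart $S$ for which $\Prism(S)$ is a bounded prism.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1) \Rightarrow (2)$ and $(3) \Rightarrow (4)$ are clear.

Assume (2), and let $S$ be a chart. For $N \in \widehat{\cD}(\Prism(S))$, apply full faithfulness to maps $\cO \to \rho_*N$. By Lemma~\ref{lem:flat}, this gives
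\begin{equation}
\label{eq:ff}
N \simeq \lim_{B \in \cP_X} N \widehat{\otimes}_{\Prism(S)} B_S.
\end{equation}
Taking $N = \Prism(S)$ and $N = D := \oPrism(S)$ shows that these connective objects are limits of discrete ones. Hence both are discrete, and $\Prism(S)$ is a prism. Next take for $N$ the complex $D/^Lp$, and then a countable direct sum of copies of it. All terms of the limit are $1$-truncated, so applying $\pi_1$ to \eqref{eq:ff} gives
\[ D[p] \simeq \lim_B \overline{B_S}[p], \qquad \bigoplus_n D[p] \simeq \lim_B \bigoplus_n \overline{B_S}[p]. \]
Suppose that $D$ has unbounded $p$-power torsion, and choose $0 \neq y_n \in D[p] \cap p^nD$ for every $n$. Each $\overline{B_S}$ has bounded torsion, so almost all the $y_n$ vanish in it. Thus $(y_n)$ is an element of the second limit, and is the image of a finitely supported sequence. By the first isomorphism, that sequence is $(y_n)$ itself. This contradiction proves (3).

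The implication $(4) \Rightarrow (1)$ is the descent argument of BL.6.5. By Zariski descent, assume that $X$ is affine and covered by $S$ as in (4). Let $S^\bullet$ be the \v{C}ech nerve. Each $\Prism(S^n)$ is flat over $\Prism(S)$ by Lemma~\ref{lem:flat}, so it is a bounded prism. By its universal property, $\Prism(S^\bullet)$ is the \v{C}ech nerve of $\Prism(S)$ in $\cP_X$. The maps $B \to B_S$ show that $\Prism(S)$ covers the final object. Flat descent now identifies both the source and the target of $\Theta_X$ with $\lim \widehat{\cD}(\Prism(S^\bullet))$.
\end{proof}

\begin{example}[The comparison without quasisyntomicity]
\label{ex:nonqsyn}
Let $V = \F_p[[t]]_{\mathrm{perf}}$, with maximal ideal $\fm$. Let $S_0 = \F_p[x^{1/p^\infty}]/(x)$, and let $S = V \times_{\F_p} S_0$. This is a semiperfect local $V$-algebra, graded by the exponent of $x$. For $i>0$, the complex $\wedge^iL_{S/V}$ lives in positive weights. For $a \in \fm$, the endomorphism $x^w \mapsto a^wx^w$ of $S$ acts by $a^w$ on its weight $w$ part. This endomorphism factors through $V$, so it also acts by zero. Thus $\fm$ kills the homotopy groups of $\wedge^iL_{S/V}$. As $\fm$ is flat and idempotent, we get $S \otimes_V \F_p \simeq S_0$ and
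\[ \wedge^iL_{S/V} \simeq \wedge^iL_{S/V} \otimes_V \F_p \simeq \wedge^iL_{S_0/\F_p} \simeq S_0[i]. \]
So $\Prism_{S/W(V)}$ is discrete and $p$-torsionfree, and $\Theta_{\Spec(S)}$ is an equivalence. But $L_{S/\F_p}[-1] \simeq S_0$ is a nonzero proper quotient of the local ring $S$, so it is not flat. Hence $S$ is not quasisyntomic.
\end{example}

\section{The derived prismatization of a singular scheme}
\label{s:derived}

In this section, we show that one class in the second Andr\'e--Quillen homology group makes the prismatization unbounded (Proposition~\ref{prop:unbounded}), and we deduce the converse of the comparison theorem (Theorem~\ref{thm:derived}). Throughout, $k$ is an algebraically closed field of characteristic $p$. For maps $B \to R \to k$, we write $D_i(R/B) = \pi_i(L_{R/B} \otimes_R k)$.

\begin{construction}[Fibres of the Hodge--Tate stack]
\label{cons:fibres}
For an animated $k$-algebra $E$, the ring $\overline{W(E)} = W(E)/^Lp$ is an algebra over $W(k)/p = k$. It is a square-zero extension of $E$ by $B\Ga(E)$ (BL.5.10). For a connective $k$-complex $N$, put
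\[ \cG(N)(E) = \mathrm{Map}_k(N, B\Ga(E)). \]
Given $B \to R \to k$, consider the space of $B$-algebra maps $R \to \overline{W(E)}$ lifting $R \to k \to E$. It has the base point $R \to k \to \overline{W(E)}$. Deformation theory therefore identifies it with $\cG(L_{R/B} \otimes_R k)(E)$, naturally in $B \to R$. If $B = \overline{A'}$ for a bounded prism $A'$, this functor is the fibre of $\WCart^{\mathrm{HT}}_{R/A'} \to \Spf(R)$ over the given $k$-point. When $\Omega^1_{(\pi_0(R)/p)/\overline{A'}} = 0$, it is thus corepresented by $\oPrism_{R/A'} \otimes_R k$ (BL.7.18).

We shall use the case $N = k[2]$. Here $\cG(k[2])$ is the loop space of $\Ga$ at the origin, so
\[ \cG(k[2]) = \Spec(H), \qquad H = k \otimes_{\cO(\Ga)} k. \]
Since $\cO(\Ga) = \bigotimes_{e \geq 0} k[t_e]/(t_e^p)$, the ring $\pi_*(H)$ is an infinite tensor product of Tor algebras, each of which is nonzero in degree $1$. So for every $j$, some product of $j$ elements of $\pi_1(H)$ is nonzero.
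\end{construction}

\begin{proposition}[Unboundedness]
\label{prop:unbounded}
Let $R$ be a $p$-complete animated ring with standard chart $S$, and fix a point $R \to k$. In the absolute case, assume that $D_2(R/\Z) \neq 0$. In the relative case, assume that $D_2(R/\Z) \to D_2(R/\oA)$ is nonzero. Then $\oPrism(S)/^Lp$ is not truncated.
\end{proposition}
\begin{proof}
Let $\eta \in D_2(R/\Z)$ be a class witnessing the assumption. For a finite set $\Sigma \subset \pi_0(R)$, let $R_\Sigma$ be the preimage in $R$ of the subring of $\pi_0(R)$ generated by $\Sigma$. As $R$ is the filtered colimit of these, we can choose $\Sigma$ so that $\eta$ lifts to $\eta_0 \in D_2(R_0/\Z)$, where $R_0$ is the $p$-completion of $R_\Sigma$. Let
\[ A_0 = \Z_p[u, x_r \mid r \in \Sigma]^\wedge_{(p,u)} \subset P, \]
regarded as a prism with ideal $(u-p)$. The map $\overline{A_0} \to R_0$ is surjective on $\pi_0$, so $T_0 = \oPrism_{R_0/A_0}$ is connective. The maps
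\[ \cW_S \to \WCart_S \simeq \WCart_{S/P} \to \WCart_{R_0/A_0} \]
give an $R_0$-algebra map $T_0 \to T := \oPrism(S)$.

Extend the $k$-point to $S$. Since $D_3(S/R) = 0$, the class $\eta$ stays nonzero in $D_2(S/\Z)$, and also in $D_2(S/\oA)$ in the relative case. Choose a map $\ell:L_{S/\Z} \otimes k \to k[2]$ with $\ell(\eta) = 1$, which in the relative case factors through $L_{S/\oA} \otimes k$. As $L_{\oP/\Z} \otimes k \simeq k[1]$, the map $\ell$ also factors through $L_{S/\oP} \otimes k$. By Construction~\ref{cons:fibres}, it defines a map $S \to \overline{W(H)}$, and the two factorizations lift this point of $\WCart_S$ to $\cW_S$ and to $\WCart_{S/P}$. We obtain a map $T \otimes_S k \to H$. Its restriction $T_0 \otimes_{R_0} k \to H$ is induced by a map $L_{R_0/\overline{A_0}} \otimes k \to k[2]$ taking $\eta_0$ to $1$. So this restriction has a section, given by $\eta_0$, and is surjective on $\pi_1$.

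Let $\fp \subset \pi_0(R_0)$ be the kernel of the map to $k$, with residue field $\kappa$. It is generated by $p$ and finitely many further elements. Let $K$ be the derived quotient of $(R_0)_\fp$ by these generators. Then $\pi_0(K) = \kappa$, so the fibre of $K \to \kappa$ is $1$-connective. Since $T_0$ is connective, the map
\[ \pi_1(T_0 \otimes_{R_0} K) \to \pi_1(T_0 \otimes_{R_0} \kappa) \]
is surjective. It follows that the image of $\pi_1(T \otimes_{R_0} K) \to \pi_1(H)$ spans the target over $k$. By Construction~\ref{cons:fibres} and multilinearity, for every $j$ some product of $j$ elements of $\pi_1(T \otimes_{R_0} K)$ has nonzero image in $\pi_j(H)$. Thus $T \otimes_{R_0} K$ is not truncated. It is obtained from $T/^Lp$ by a localization and finitely many cones, so $T/^Lp$ is not truncated either.
\end{proof}

To apply this over a base, we have to lift relative classes to absolute ones. We use a theorem of Avramov \cite{Av77}: for a flat local map $B \to B'$ of noetherian local rings with residue fields $\kappa \subset \kappa' \subset k$, the map $D_2(\kappa/B) \to D_2(\kappa'/B')$ is injective.

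\begin{lemma}
\label{lem:avramov}
Let $(A,I)$ be a bounded prism, and let $R$ be a $p$-complete and $p$-completely flat $\oA$-algebra with $R/p$ finitely presented over $\oA/p$. For every point $R \to k$, the map $D_2(R/\Z) \to D_2(R/\oA)$ is surjective.
\end{lemma}
\begin{proof}
By the transitivity triangle, we must show that $D_1(\oA/\Z) \to D_1(R/\Z)$ is injective. For a local ring $B$ with residue field $\kappa \subset k$, there is a natural exact sequence
\[ 0 \to D_2(\kappa/B) \to D_1(B/\Z) \to D_1(\kappa/\Z) \simeq D_1(\F_p/\Z). \]
Avramov's theorem therefore shows that $D_1(-/\Z)$ takes flat maps of noetherian rings to injections. By noetherian approximation, it does the same for flat maps of finite presentation, such as $\oA/p^n \to R/p^n$. It remains to see that $D_1(\oA/\Z) \to D_1((\oA/p^n)/\Z)$ is injective for some $n$. As $\oA$ has bounded torsion, $\oA \to \oA \otimes_\Z \F_p$ factors through $\oA/p^n$ for $n \gg 0$. By the K\"unneth formula, this map is split injective on $D_1(-/\Z)$.
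\end{proof}

\begin{theorem}[The converse of the comparison theorem]
\label{thm:derived}
Consider either of the following situations:
\begin{enumerate}
\item[(a)] The absolute case, with $X$ a noetherian $p$-adic formal scheme.
\item[(b)] The relative case over any bounded prism $(A,I)$, with $X$ $p$-completely flat over $\oA$ and $X_{p=0}$ of finite presentation over $\oA/p$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $X$ is a local complete intersection. In (b), this means that the fibres of $X_{p=0} \to \Spec(\oA/p)$ are local complete intersections.
\item $\cW_X$ is classical.
\item $\Theta_X$ is an equivalence.
\item $\Theta_X$ is faithful on homotopy categories.
\end{enumerate}
In (b), they are also equivalent to:
\begin{enumerate}
\item[(5)] The map $R\Gamma(\WCart_{U/A},\cO) \to R\Gamma_\Prism^{\mathrm{site}}(U/A)$ is an isomorphism for every affine open $U \subset X$.
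\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, then $X$ is $p$-quasisyntomic, absolutely in (a) by \cite{Av99} and over $\oA$ in (b). The other statements then follow from BL.7.22, BL.7.23, BL.8.13 and BL.8.15.

Suppose that (1) fails at a $k$-point of an affine open $\Spf(R) \subset X$. By the homological criterion for complete intersections \cite[\S 1]{Av99}, we have $D_2(R/\Z) \neq 0$ in (a) and $D_2(R/\oA) \neq 0$ in (b). Let $S$ be the standard chart of $R$. By Lemma~\ref{lem:avramov} and Proposition~\ref{prop:unbounded}, the complex $\oPrism(S)/^Lp$ is not truncated. In particular, $\pi_j(\Prism(S)) \neq 0$ for some $j>0$.

If $\cW_X$ were a colimit of classical affine schemes, then so would be $\Spf(\Prism(S))$ by Lemma~\ref{lem:flat}. Then $\Prism(S)$ would be a limit of discrete rings. So (2) fails. A nonzero element of $\pi_j(\Prism(S))$ is a nonzero map $\cO[j] \to \rho_*\cO$, and its image under $\Theta_X$ lies in $\pi_j(\lim_B B_S) = 0$. So (4) and (3) fail.

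Finally, if (5) held, then $\Prism_{R/A}$ would be coconnective by BL.7.20 (1). The ring $S$ is a filtered colimit of iterated pushouts of $R$ along $\oA[x]^\wedge \to \oA[x^{1/p^\infty}]^\wedge$. The proof of BL.7.17 shows that $\oPrism_{-/A}/^Lp$ takes this map to one whose target has an exhaustive increasing filtration with graded pieces free over the source. As $\oPrism_{-/A}$ preserves colimits, $\oPrism(S)/^Lp$ would be truncated, which is a contradiction.
\end{proof}

\section{Torsion in prismatic envelopes}
\label{s:torsion}

In this section, we construct elements of $\pi_0(\Prism(S))$ which vanish in every prism but not at every discrete point of the prismatization (Proposition~\ref{prop:torsion}). From now on, tensor products are underived unless marked otherwise.

The model for the construction is the following calculation. Suppose that $mT_0 = \sum_{j=1}^c m_jT_j$ in a $p$-torsionfree ring in which the $T_j$ have divided powers. Let $q<q'$ be powers of $p$. Multiply the relation by $\gamma_{q-1}(T_0)\prod_{j \geq 1}\gamma_{q'-1}(T_j)$ and divide by $q$. This shows that $m\gamma_q(T_0)\prod_{j \geq 1}\gamma_{q'-1}(T_j)$ is divisible by $q'/q$. We first need the prismatic substitute for $\gamma_n$. It is a variant of the $q$-divided powers of \cite[\S 12]{BS}; similar formulas are used in \cite{AKN}.

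\begin{construction}[The envelope of a rank one element]
\label{cons:U}
Let $\mathsf{A} = \Z_p\{d,\delta(d)^{-1}\}^\wedge_{(p,d)}$ be the universal oriented prism, and let $y$ be a variable with $\delta(y) = 0$. Put
\[ d_k = \varphi^k(d), \qquad \Pi_n = \prod_{k \geq 0} d_k^{\lfloor n/p^k \rfloor}, \qquad e_n = y^n/\Pi_n, \qquad U = \bigoplus_{n \geq 0} \mathsf{A}e_n. \]
For $k \geq 1$, the element $d_k - d^{p^k}$ is $p$ times a unit. Since $\Pi_m\Pi_n$ divides $\Pi_{m+n}$, the module $U$ is an $\mathsf{A}[y]$-subalgebra of $\mathsf{A}[y][1/d_0,1/d_1,\dots]$. From $\Pi_{pn} = d^{pn}\varphi(\Pi_n)$ we get
\begin{equation}
\label{eq:phi}
\varphi(e_n) = d^{pn}e_{pn} \equiv e_n^p \pmod{pU},
\end{equation}
so $U$ is a $\delta$-ring. We have $\delta(e_{p^i}) = p^{-1}(d^{p^{i+1}} - d_{i+1})e_{p^{i+1}}$, and $e_n = \prod_i e_{p^i}^{n_i}$ if the $n_i$ are the base $p$ digits of $n$. Thus $e_1$ generates $U$ as a $\delta$-$\mathsf{A}$-algebra.

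The prismatic envelope $U' = \mathsf{A}[y]\{y/d\}^\wedge$ is $(p,d)$-completely flat over $\mathsf{A}$ \cite[Proposition 3.13]{BS}, so $p$ and all the $d_k$ are nonzerodivisors in it. Hence the natural map $U \to U'[1/d_0,1/d_1,\dots]$ lands in $U'$.

Let $E$ be a $p$-nilpotent $\mathsf{A}/d$-algebra, and let $w \in W[F](E) \simeq \Ga(E)$ (BL.5.6). As $d$ maps into $VW(E)$, we have $dw = 0$. So there is a $\delta$-map $U' \to W(E)$ with $y \mapsto 0$ and $y/d \mapsto w$. Its composite with $W(E) \to E$ satisfies
\begin{equation}
\label{eq:gamma}
e_n \mapsto (\text{unit}) \cdot \gamma_n(w).
\end{equation}
It suffices to check this over the $p$-completed divided power algebra on one variable over $\mathsf{A}/d$, which is the universal case and is $p$-torsionfree. There it follows from $e_1^n = (\Pi_n/d^n)e_n$, because $\Pi_n/d^n$ is a unit multiple of $n!$ modulo $d$.
\end{construction}

\begin{notation}
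Fix a perfect prism $(P,(d))$ and Teichm\"uller elements $f_0,\dots,f_c \in P$. Let $C$ be the tensor product over $P$ of the $\delta$-rings $U \otimes_{\mathsf{A}[y],\, y \mapsto f_j} P$. Write $e_n(f_j) \in C$ for the image of $e_n$ from the $j$-th factor. Inverting all the $d_k$ in $C$ gives the ring $P' = P[1/d_0,1/d_1,\dots]$.
\end{notation}

The elements $d_k$ with $k \geq 1$ may be zerodivisors in a prism. The next lemma allows us to divide by them nevertheless.

\begin{lemma}
\label{lem:kernel}
Every $\delta$-map from $C$ to a $d$-torsionfree $\delta$-ring kills the kernel of $C \to P'$.
\end{lemma}
\begin{proof}
The source of the relative Frobenius $U \otimes_{\mathsf{A}[y],\varphi} \mathsf{A}[y] \to U$ has the $\mathsf{A}$-basis $e_n \otimes y^i$, where $0 \leq i<p$. By \eqref{eq:phi}, this element maps to $d^{pn+i}e_{pn+i}$. So the relative Frobenius is an isomorphism after inverting $d$. By base change and the perfectness of $P$, the map $\varphi$ induces an isomorphism $C[1/d_{-1}] \simeq C[1/d]$, where $d_{-1} = \varphi^{-1}(d)$.

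Let $\mathfrak{k}$ be the kernel of the given $\delta$-map. We show by induction on $i$ that any $z \in C$ killed by a power of $d_0 \cdots d_i$ lies in $\mathfrak{k}$. The case $i=0$ is clear. For $i>0$, the isomorphism above lets us write $d^Nz = \varphi(z')$, with $z'$ killed by a power of $d_{-1}d_0 \cdots d_{i-1}$. After multiplying $z'$ by a power of $d_{-1}$ and increasing $N$, it is killed by a power of $d_0 \cdots d_{i-1}$. Then $z' \in \mathfrak{k}$, so $d^Nz \in \mathfrak{k}$, and so $z \in \mathfrak{k}$.
\end{proof}

A relation among the $f_j$ modulo $d$ need not lift to $P$. We now show that the error can be pushed deep into the ideal $\ff = (f_1,\dots,f_c) \subset P$.

\begin{lemma}[Lifting an integral equation]
\label{lem:lift}
Let $x \in P$ be a Teichm\"uller element whose image in $\oP$ is integral over $\ff\oP$. Then there are an integer $b \geq 1$ and a power $s>b$ of $p$ such that
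\[ x^s \in \sum_{i=1}^s x^{s-i}\ff^i + \Pi_b\,\ff^{s-b}. \]
\end{lemma}
\begin{proof}
Put $\underline{x} = (x,f_1,\dots,f_c)$. Choose a homogeneous $\Phi \in P[X_0,\dots,X_c]$ of degree $n \geq 1$, in which $X_0^n$ has coefficient $1$, such that $\Phi(\underline{x}) \in dP$. Consider the perfect prism
\[ Q = P[X_0^{1/p^\infty},\dots,X_c^{1/p^\infty}]^\wedge_{(p,d)}, \qquad \varphi(X_j) = X_j^p. \]
Let $Q_r \subset Q$ be the closed span of the monomials of degree $r$. Evaluation at $\underline{x}$ is a $\delta$-map $Q \to P$; let $G_r$ be the image of $Q_r$.

We first find $w \in Q_n$ with $\Phi(\underline{x}) = d\,w(\underline{x})$. The ring $Q/(d,\Phi)$ has a universal map to a perfectoid ring, and this map is surjective \cite[Corollary 7.3, Theorem 7.4]{BS}. Let $Q'$ be the corresponding perfect prism. Then $Q \to Q'$ is surjective, so its kernel contains $\Phi - d\widetilde{w}$ for some $\widetilde{w} \in Q$. Evaluation at $t\underline{x}$ is a map of perfect prisms $Q \to P[t^{1/p^\infty}]^\wedge$. It sends $\Phi$ into $(d)$, so it factors through $Q'$. Thus $t^n\Phi(\underline{x}) = d\,\widetilde{w}(t\underline{x})$. Comparing coefficients of $t^n$, we can take $w$ to be the degree $n$ part of $\widetilde{w}$.

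Put $b = n+c$. A monomial of degree $r \geq b$ is divisible by $X_0^n$ or by some $X_j$ with $j \geq 1$. Therefore
\[ Q_r = (\Phi - dw)Q_{r-n} + \sum_{j \geq 1} X_jQ_{r-1} \]
holds modulo $(p,d)$, and hence holds by completeness. Evaluating at $\underline{x}$ gives $G_r \subset \ff G_{r-1}$. So $G_r \subset \ff^{r-b}$ for all integers $r \geq b$.

Finally, let $\Psi = X_0^h\prod_{k \geq 0}\varphi^k(\Phi)^{\lfloor b/p^k \rfloor}$, where $h \geq 0$ is chosen so that the degree $s$ of $\Psi$ is a power of $p$ larger than $b$. This is a homogeneous polynomial with integer exponents, in which $X_0^s$ has coefficient $1$. So $\Psi(\underline{x}) - x^s$ lies in $\sum_{i \geq 1} x^{s-i}\ff^i$. On the other hand, $\varphi^k(\Phi)(\underline{x}) = d_k\,\varphi^k(w)(\underline{x})$, so $\Psi(\underline{x}) \in \Pi_bG_s \subset \Pi_b\ff^{s-b}$.
\end{proof}

\begin{lemma}[The relation]
\label{lem:relation}
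In Lemma~\ref{lem:lift}, suppose that $x = \widetilde{m}f_0$ with $\widetilde{m} \in P$. Let $q = p^\nu$ and $q' = p^{\nu'}$, where $s \leq q<q'$. Then there is $z_1 \in C$ such that
\[ z := \widetilde{m}^{\,s}\, e_q(f_0)\prod_{j=1}^c e_{q'-1}(f_j) - d_{\nu+1}\cdots d_{\nu'}\,z_1 \]
maps to zero in $P'$.
\end{lemma}
\begin{proof}
Multiply the containment of Lemma~\ref{lem:lift} by $f_0^{q-s}\Pi_q^{-1}\prod_{j \geq 1} e_{q'-1}(f_j) \in P'$. The left side becomes the first term of $z$. The right side becomes a $P$-linear combination of elements
\[ \left(\epsilon\,\frac{\Pi_{q-i}}{\Pi_q}\prod_{j=1}^c\frac{\Pi_{q'-1+a_j}}{\Pi_{q'-1}}\right) e_{q-i}(f_0)\prod_{j=1}^c e_{q'-1+a_j}(f_j) \]
of two kinds. In the first kind, $\epsilon = 1$ and $1 \leq i = \sum a_j \leq s$. In the second, $\epsilon = \Pi_b$, $i = s$ and $\sum a_j = s-b \geq 1$. The bracket is a Laurent monomial in the $d_k$. It suffices to show that the exponent of $d_k$ is always nonnegative, and is positive for $\nu<k \leq \nu'$.

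The factor $\Pi_{q-i}/\Pi_q$ contributes $-\lceil i/p^k \rceil$ for $k \leq \nu$, and $0$ for $k>\nu$. The product over $j$ contributes $\sum_j\lceil a_j/p^k \rceil \geq \lceil \sum_j a_j/p^k \rceil$ for $k \leq \nu'$, and a nonnegative amount for $k>\nu'$. This settles all $k>\nu$, and also $k \leq \nu$ for the first kind. For the second kind and $k \leq \nu$, we need
\[ \lfloor b/p^k \rfloor + \lceil (s-b)/p^k \rceil \geq \lceil s/p^k \rceil. \]
If $p^k \leq s$, then $p^k$ divides $s$ and equality holds. If $p^k>s$, both sides equal $1$.
\end{proof}

\begin{proposition}[Functions that vanish on all prisms]
\label{prop:torsion}
Let $(P,(d))$ be a perfect prism with $\oP$ absolutely integrally closed, and let $S = \oP/\oJ$ be a derived $p$-complete quotient. Let $S \to V$ be a map to a perfectoid valuation ring of rank one. Suppose we are given $g_0,\dots,g_c \in \oJ$, an element $m \in \oP$, a nonzero nonunit $a \in V$, and a $\oP$-linear map
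\[ \lambda:\oJ \to N := (V/a)v_0 \oplus Vv_1 \oplus \dots \oplus Vv_c \]
with the following properties:
\begin{enumerate}
\item $m$ is nonzero in $V$, and $mg_0$ is integral over $(g_1,\dots,g_c)$.
\item $\lambda(g_j) = v_j$ for $j \geq 1$, and $\lambda(g_0) \in v_0 + \sum_{j \geq 1} Vv_j$.
\end{enumerate}
Then some $z \in \pi_0(\Prism_{S/P})$ maps to zero in every bounded prism over $S$, but has nonzero image in a discrete $\Prism_{S/P}$-algebra in which $p$ and $d$ are nilpotent.
\end{proposition}
\begin{proof}
Every element of $\oP$ has compatible $p$-power roots, so we can lift $g_j$ and $m$ to Teichm\"uller elements $f_j$ and $\widetilde{m}$. The maps $\mathsf{A}[y]/(d,y) \to S$ given by $y \mapsto f_j$ induce maps $U' \to \Prism_{S/P}$, and so a $\delta$-map $C \to \pi_0(\Prism_{S/P})$. Take $z$ as in Lemma~\ref{lem:relation}. By Lemma~\ref{lem:kernel}, it vanishes in every bounded prism over $S$. We show that it has the second property for suitable $\nu$ and $\nu'$.

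Let $E = \Gamma_V^*(N)/p^{\nu'-\nu}$. It carries a tautological $V$-linear map $N \to \Ga(E) = W[F](E)$, through which we regard $\lambda$ as taking values in $W(E)$. The $\delta$-map $P \to W(E)$ factors through $A_{\mathrm{inf}}(V)$. The preimage $J \subset P$ of $\oJ$ maps into $dA_{\mathrm{inf}}(V)$. Define a $P$-linear map
\[ \tau:J \to W(E), \qquad \tau(f) = f/d + \lambda(f \bmod d), \]
where $f/d$ is computed in $A_{\mathrm{inf}}(V)$. Then $d\,\tau(f) = f$ and $\tau(d) = 1$. So $\tau$ defines a map of quasi-ideals $(J \to P) \to (W(E) \xrightarrow{d} W(E))$ under $(P \xrightarrow{d} P)$. As in the proof of BL.9.5, this gives a $\oP$-algebra map $S \to \overline{W(E)}$, and thus maps $\Prism_{S/P} \to W(E) \to E$. The restriction to the $j$-th copy of $U'$ sends $y/d$ to $\tau(f_j)$; see the proof of BL.6.1.

Since $V$ is reduced and $g_j$ maps to zero in it, the Teichm\"uller element $f_j$ maps to zero in $A_{\mathrm{inf}}(V)$. Thus $\tau(f_j) = \lambda(g_j)$. Also, $d_{\nu+1} \cdots d_{\nu'}$ vanishes in $E$. By \eqref{eq:gamma}, the image of $z$ in $E$ is a unit multiple of
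\[ m^s\gamma_q(\lambda(g_0))\prod_{j \geq 1}\gamma_{q'-1}(v_j). \]
The component of this element in multidegree $(q,q'-1,\dots,q'-1)$ is the class of $m^s$ in
\[ \Gamma_V^q(V/a)/p^{\nu'-\nu} = V\big/\big(p^{\nu'-\nu},\ \tbinom{q}{i}a^i \mid 1 \leq i \leq q\big). \]
Let $\mathrm{val}$ be the valuation of $V$, and let $\theta = \min(\mathrm{val}(p),\mathrm{val}(a))>0$. We have
\[ \mathrm{val}\big(\tbinom{q}{i}a^i\big) \geq (\nu - \mathrm{ord}_p(i) + i)\theta \geq \nu\theta. \]
The integer $s$ does not depend on $\nu$ or $\nu'$. So the class of $m^s$ is nonzero once $\nu$ and $\nu'-\nu$ both exceed $s\,\mathrm{val}(m)/\theta$.
\end{proof}

\section{The classical prismatization of a singular scheme}
\label{s:classical}

In this section, we work in the absolute case and apply Proposition~\ref{prop:torsion} to the classical stack. For a bounded prism $B$, the formal scheme $\Spf(B)$ is classical. So $\Theta_X$ factors through a functor
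\[ \Theta_X^{\cl}:\cD_{qc}(\WCart_X^{\cl}) \to \lim_{B \in X_\Prism}\widehat{\cD}(B). \]
We begin with a way of finding the data required by the proposition.

\begin{lemma}
\label{lem:data}
Let $\oP \to S \to V$ be as in Proposition~\ref{prop:torsion}. Assume that $\oJ = J_0 \otimes_{P_0} \oP$ for a ring map $P_0 \to \oP$ and a finitely presented ideal $J_0 \subset P_0$. Let $\fq \subset \fm \subset P_0$ be the preimages of the two primes of $V$, and write $\mu(\fp) = \dim_{\kappa(\fp)} J_0 \otimes \kappa(\fp)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\mu(\fq)<\mu(\fm)$.
\item[(ii)] $(P_0)_\fq$ is noetherian, of dimension less than $\mu(\fm)$.
\end{enumerate}
Then there exist $g_j$, $m$, $a$ and $\lambda$ as in Proposition~\ref{prop:torsion}.
\end{lemma}
\begin{proof}
The $V$-module $M = J_0 \otimes_{P_0} V$ is finitely presented. So it is a direct sum of $\mu(\fm)$ nonzero cyclic modules, of which $\mu(\fq)$ are free.

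Assume (i), and put $c = \mu(\fq)$. The torsion submodule $M_{\mathrm{tors}}$ surjects onto $V/a$ for a nonzero nonunit $a$. Choose $g_1,\dots,g_c \in J_0$ which map to a basis of $M/M_{\mathrm{tors}}$. Then $M = M_{\mathrm{tors}} \oplus \bigoplus Vg_j$, and this defines $\lambda$. Some $g_0 \in J_0$ maps to a generator of $V/a$, which we take as $v_0$. By Nakayama's lemma, $g_1,\dots,g_c$ generate $(J_0)_\fq$. So $mg_0 \in (g_1,\dots,g_c)$ for some $m \in P_0 \setminus \fq$.

Now assume that (ii) holds and (i) fails. Then $M$ is free, with a basis $g_0,\dots,g_c \in J_0$. These elements lie in $\fq$ and their number exceeds $\dim (P_0)_\fq$, so they are analytically dependent in $(P_0)_\fq$. After clearing denominators, we get a homogeneous $\Phi \in P_0[X_0,\dots,X_c]$ which is nonzero modulo $\fq$ and satisfies $\Phi(g_0,\dots,g_c) = 0$. The image of $\oP$ in $V$ is an infinite domain. We can therefore choose $b_j \in \oP$ such that $m = \Phi(1,b_1,\dots,b_c)$ is nonzero in $V$. Replace $g_j$ by $g_j - b_jg_0$ for $j \geq 1$. The relation then has leading coefficient $m$ in $g_0$, so $mg_0$ is integral over $(g_1,\dots,g_c)$. Take any nonzero nonunit $a$, and define $\lambda$ on the basis of $M$ by $\lambda(g_j) = v_j$.
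\end{proof}

\begin{theorem}[Crystals and the classical stack]
\label{thm:classical}
Let $X$ be a $p$-adic formal scheme of one of the following kinds:
\begin{enumerate}
\item[(a)] $X$ is covered by formal spectra of excellent noetherian rings.
\item[(b)] $X$ is flat and topologically of finite presentation over $\cO_K$, where $K$ is a perfectoid field of characteristic $0$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $X$ is a local complete intersection. In (b), this means that its special fibre is one.
\item $\Theta_X^{\cl}$ is an equivalence.
\item $\Theta_X^{\cl}$ is faithful on flat quasi-coherent sheaves.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, then $X$ is $p$-quasisyntomic, and (2) follows from BL.8.13 and BL.8.15. Clearly (2) implies (3). Suppose that (1) fails on an affine open $\Spf(R)$, chosen to be excellent in (a). We first find a ring $P_0$, an ideal $J_0$, and a map from $P_0/J_0$ to a rank one valuation ring $V$ which satisfy (i) or (ii) of Lemma~\ref{lem:data}.

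In case (a), complete $R$ at a maximal ideal at which it is not a complete intersection. Write the completion as $P_0/J_0$, where $(P_0,\fm)$ is a power series ring over a Cohen ring. The map $R \to P_0/J_0$ is regular by excellence, and hence is $p$-quasisyntomic. As $J_0$ is not generated by a regular sequence, some prime $\fq \supset J_0$ has height less than $\mu(\fm)$. Let $V$ be a discrete valuation ring dominating $P_0/\fq$. Then (ii) holds.

In case (b), write $R = P_0/J_0$, where $P_0 = \cO_K\langle x_1,\dots,x_n \rangle$. This ring is coherent, so $J_0$ is finitely presented. By flatness, $\mu$ computes the local number of equations of the special fibre in affine $n$-space. Choose a point $\fp_1$ at which the special fibre is not a complete intersection. It lies on a component of the special fibre of codimension $h<\mu(\fp_1)$; let $\fp_0$ be the generic point of that component. If $\mu(\fp_0)<\mu(\fp_1)$, then a discrete valuation ring dominating $(P_0/\fp_0)_{\fp_1}$ satisfies (i). Otherwise $\mu(\fp_0)>h$. In that case, take a point of the Berkovich spectrum of the nonzero Banach algebra $(R_{\fp_0})^\wedge_p[1/p]$. It gives a map $R \to V$ with $\fm = \fp_0$ and $p \notin \fq$. The ring $P_0/\fq$ is flat over $\cO_K$, and its special fibre has dimension at least $n-h$, so its generic fibre does too. Thus $(P_0)_\fq$ is a localization of the Tate algebra of dimension at most $h$, and (ii) holds.

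In both cases, there is a $p$-quasisyntomic cover $P_0 \to \oP$ with $\oP$ perfectoid and absolutely integrally closed. To construct it, first enlarge the Cohen ring in (a) so that its residue field becomes perfect. Then adjoin $p$-power roots of the variables, and also of $p$ in (a). Finally, apply Andr\'e's lemma \cite[Theorem 7.14]{BS}. Put $S = (P_0/J_0) \otimes^L_{P_0} \oP$. It is derived $p$-complete, because $P_0/J_0$ has a resolution by finite free modules. It is $p$-completely flat over $P_0/J_0$, and so is discrete. Hence $S = \oP/\oJ$ with $\oJ = J_0 \otimes_{P_0} \oP$, and $S$ is a chart of $X$.

Choose a nonzero nonunit $\varpi \in V$ dividing $p$. The $\varpi$-completion of $V \otimes^L_{P_0} \oP$ is nonzero, discrete and $\varpi$-torsionfree. A Berkovich point of its generic fibre gives an extension $V \subset V'$ of rank one valuation rings, together with a compatible map $\oP \to V'$. We may take $V'$ complete with algebraically closed fraction field, so that it is perfectoid. Replacing $V$ by $V'$ does not change $\fq$ or $\fm$.

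Lemma~\ref{lem:data} and Proposition~\ref{prop:torsion} now give an element $z \in \pi_0(\Prism(S))$. By Lemma~\ref{lem:flat}, the sheaf $\rho_*\cO$ restricts to a flat quasi-coherent sheaf on $\WCart_X^{\cl}$, and $z$ defines a section of it. This section is nonzero, since $z$ is nonzero at a point of $\Spf(\Prism(S))$ with values in a discrete ring. Its image under $\Theta_X^{\cl}$ is the family of images of $z$ in the bounded prisms $B_S$, and all of these vanish. So (3) fails.
\end{proof}

\begin{remark}[The relative classical stack]
Suppose that $X$ is as in Theorem~\ref{thm:classical}, is not a local complete intersection, and lies over $\oA$ for a perfect or Breuil--Kisin prism $(A,I)$. Then $\Spf(A) \to \WCart_{\oA}$ is surjective for the flat topology, by BL.3.12 and BL.6.3 applied to the perfection of $A$. The discrete point at which $z$ is nonzero therefore lifts to $\WCart_{S/A}$ after a faithfully flat extension. The last paragraph of the proof then applies to the image of $z$ in $\pi_0(\Prism_{S/A})$. So the first equivalence of BL.6.5, which concerns the classical relative stack, also fails for $X$.
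\end{remark}

\end{document}
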